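\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Was}{\mathrm{W}_2}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bf A short proof of the 2-Wasserstein bound for linear
combinations of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arras, Azmoodeh, Poly and Swan
which controls the 2-Wasserstein distance between two linear combinations
of independent random variables by a polynomial discrepancy. If every
coefficient of the target is close to an approximating coefficient, the
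estimate follows from the equality of the variances. If one of them is not,
we cancel its factor from the polynomial and find that the right-hand side
of the estimate is bounded below. We obtain both parts of the theorem in
this way, with explicit constants, and without counting multiplicities or
inverting a Vandermonde matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the distance $\Was(F_n,F_\infty)$ (see
Definition~\ref{def:W2}) in the following setting, which is that of Arras,
Azmoodeh, Poly and Swan \cite{AAPS}.

\medskip
\noindent\textbf{Assumption:} The random variables $W_1,W_2,\dots$ are
i.i.d., centered and of unit variance. They belong to $L^{2q+2}$, and their
cumulants satisfy $\kappa_r(W_1)\ne0$ for $2\le r\le 2q+2$. We have
\begin{equation}\label{eq:F}
F_n=\sum_{k\ge1}\alpha_{n,k}W_k,\qquad
F_\infty=\sum_{j=1}^q\alpha_{\infty,j}W_j,
\end{equation}
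with real coefficients such that
$\sum_k\alpha_{n,k}^2=\sum_j\alpha_{\infty,j}^2=1$. The numbers
$0,\alpha_{\infty,1},\dots,\alpha_{\infty,q}$ are pairwise distinct.
\medskip

The coefficients of $F_n$ are compared with those of $F_\infty$ through the
discrepancy
\begin{equation}\label{eq:Delta}
\Delta(F_n)=\sum_{k\ge1}P(\alpha_{n,k})^2,\qquad
P(t)=t\prod_{j=1}^q(t-\alpha_{\infty,j}).
\end{equation}
The main result of \cite{AAPS}, Theorem 2.4 there, is the estimate
\[
\Was(F_n,F_\infty)\le C\Big(\sqrt{\Delta(F_n)}
+\sum_{r=2}^{q+1}|\kappa_r(F_n)-\kappa_r(F_\infty)|\Big),
\]
in which the sum may be omitted when the $\alpha_{\infty,j}^2$ are
rationally independent. We reprove both statements as
Theorem~\ref{thm:main} below.

Let us compare the two strategies. The proof in \cite{AAPS} assigns each of
the infinitely many $\alpha_{n,k}$ to a root of $P$, and must then show that
each non-zero root has been used exactly once. In the general case this takes
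two stages. An intermediate theorem places the sequence near one of several
candidates, indexed by vectors of multiplicities. The wrong candidates are
then excluded by a perturbation estimate for power sums and a minimization
over the image of a lattice under a Vandermonde matrix.

We match in the opposite direction, and ask only whether each of the $q$
numbers $\alpha_{\infty,j}$ has \emph{at least one} $\alpha_{n,k}$ nearby.
If so, these $q$ coefficients carry almost all of the variance. The others
are then small, and there are no multiplicities to determine. If some
$\alpha_{\infty,j}$ is missed, we may divide $P$ by $t-\alpha_{\infty,j}$.
This produces a single test polynomial, which the cumulants, or rational
independence, prevent from being small on the coefficients of $F_n$. The
whole argument consists of Lemma~\ref{lem:alt} and
Theorem~\ref{thm:hilbert}.

The polynomial $P^2$ goes back to Nourdin and Poly \cite{NP}, who used it,
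together with a Vandermonde argument, to characterize convergence in law to
finite-rank targets in the second Wiener chaos. The discrepancy
\eqref{eq:Delta} was studied further by Azmoodeh, Peccati and Poly
\cite{APP}. For variance-gamma targets, Stein's method gives bounds in other
metrics; see Eichelsbacher and Th\"ale \cite{ET}, and Azmoodeh,
Eichelsbacher and Th\"ale \cite{AET} for optimal rates in a smooth distance.

Several of our ingredients are taken from \cite{AAPS}: the reduction to
$\ell^2$ by re-indexing, the comparison of $|P|$ with the distance to a root,
the use of a trivial bound when the right-hand side is not small, and the
idea of turning rational independence into a gap around $1$. The division
step is a form of the classical residual bound for eigenvalues
\cite[Chapter 4]{Parlett}, applied to a diagonal operator. Testing moments
against interpolation polynomials is also a standard device; see for instance
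Wu and Yang \cite{WY}. Our proofs do not invoke any result from these works.

We close the introduction by recalling the distance.

\begin{definition}\label{def:W2}
For square integrable real random variables $F$ and $G$, the distance
$\Was(F,G)$ is the infimum of $(\E|X-Y|^2)^{1/2}$ over all pairs $(X,Y)$ in
which $X$ has the law of $F$ and $Y$ has the law of $G$.
\end{definition}

\section{The Wasserstein-2 bound}

\subsection{An inequality on the unit sphere of $\ell^2$}

Let $(e_k)_{k\ge1}$ be the canonical basis of the real space $\ell^2$. Fix a
unit vector $x=(x_1,\dots,x_q,0,0,\dots)$ such that $0,x_1,\dots,x_q$ are
pairwise distinct. Let $\delta\in(0,1]$ be the smallest distance between two
of these $q+1$ numbers, and put $K=2/\delta$. We use the polynomials
\[
P(t)=t\prod_{i=1}^q(t-x_i),\qquad
f_j(t)=\frac{tP(t)}{t-x_j}=t^2\prod_{i\ne j}(t-x_i)\quad(1\le j\le q).
\]
For a unit vector $y\in\ell^2$, set
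\[
\Delta(y)=\sum_{k\ge1}P(y_k)^2,\qquad
d(x,y)=\inf\Big\|y-\sum_{j=1}^qx_je_{k_j}\Big\|_2,
\]
where the infimum is over pairwise distinct indices $k_1,\dots,k_q$. Thus
$d$ is the distance up to a permutation of the coordinates, denoted by
$d_\sigma$ in \cite{AAPS}. Clearly $d(x,y)\le2$.

\begin{lem}\label{lem:alt}
Let $y$ be a unit vector. Then either $d(x,y)\le K^q\sqrt{\Delta(y)}$, or
there is an index $j$ such that
\begin{equation}\label{eq:miss}
\sum_{k\ge1}|f_j(y_k)|\le 2qK^2\sqrt{\Delta(y)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho=\delta^2/(8q)=1/(2qK^2)$. If there is a $j$ such that
$|y_k-x_j|\ge\rho$ for all $k$, then by the Cauchy--Schwarz inequality
\[
\rho\sum_k|f_j(y_k)|\le\sum_k|y_kP(y_k)|\le\sqrt{\Delta(y)},
\]
which is \eqref{eq:miss}.

Otherwise, choose for each $j$ an index $k_j$ with $|y_{k_j}-x_j|<\rho$.
These indices are distinct because $2\rho\le\delta$. Put
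$z=\sum_jx_je_{k_j}$. Since $\|y\|_2=\|z\|_2$ and $|x_j|\le1$,
\[
\|y-z\|_2^2=2\langle z,z-y\rangle=2\sum_{j=1}^qx_j(x_j-y_{k_j})
\le2q\rho=(\delta/2)^2 .
\]
So every $y_k$ lies within $\delta/2$ of the root $z_k$ of $P$, and hence at
distance at least $\delta/2$ from the other $q$ roots. This gives
$|y_k-z_k|\le K^q|P(y_k)|$. Squaring and summing over $k$, we get
$d(x,y)\le\|y-z\|_2\le K^q\sqrt{\Delta(y)}$.
\end{proof}

It remains to bound the left-hand side of \eqref{eq:miss} from below. Let
$\Lambda_j$ be the set of all sums $\sum_{i\ne j}m_ix_i^2$ with integers
$m_i\ge0$ (so $\Lambda_1=\{0\}$ if $q=1$), and put
\[
\varepsilon(y)=\max_{2\le r\le q+1}\Big|\sum_{k\ge1}(y_k^r-x_k^r)\Big|,
\qquad
\gamma=\min_{1\le j\le q}\dist(1,\Lambda_j)\in[0,1].
\]
Each $\Lambda_j$ has finitely many points in $[0,2]$, so $\gamma>0$ unless
$1$ belongs to some $\Lambda_j$. Since $1=x_1^2+\dots+x_q^2$, we have
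$\gamma>0$ whenever the $x_i^2$ are rationally independent.

\begin{thm}\label{thm:hilbert}
Every unit vector $y\in\ell^2$ satisfies
\begin{equation}\label{eq:H1}
d(x,y)\le qK^{q+3}\big(\sqrt{\Delta(y)}+\varepsilon(y)\big).
\end{equation}
If $\gamma>0$, it also satisfies
\begin{equation}\label{eq:H2}
d(x,y)\le 12qK^{q+1}\gamma^{-1}\sqrt{\Delta(y)}.
\end{equation}
\end{thm}

\begin{proof}
Both constants exceed $K^q$. By Lemma~\ref{lem:alt} we may therefore assume
that \eqref{eq:miss} holds for some $j$. We show that the right-hand sides
are then at least $2$, which suffices since $d(x,y)\le2$.

\emph{Proof of \eqref{eq:H1}.} The polynomial $f_j$ is a linear combination
of $t^2,\dots,t^{q+1}$, and the absolute values of its coefficients add up to
at most $\prod_{i\ne j}(1+|x_i|)\le2^{q-1}$. It vanishes at every coordinate
of $x$ except $x_j$. Hence
\[
\delta^{q+1}\le|f_j(x_j)|=\Big|\sum_kf_j(x_k)\Big|
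\le\sum_k|f_j(y_k)|+2^{q-1}\varepsilon(y).
\]
Multiplying by $2\delta^{-q-1}=2^{-q}K^{q+1}$ and using \eqref{eq:miss}, we
obtain $2\le qK^{q+3}(\sqrt{\Delta(y)}+\varepsilon(y))$.

\emph{Proof of \eqref{eq:H2}.} The function $g=\dist(\cdot,\Lambda_j)$ is
continuous, and it is subadditive because $\Lambda_j$ is closed under
addition. Given a real number $t$, let $s$ be a point of
$\{0\}\cup\{x_i:i\ne j\}$ nearest to $t$. Then $s^2\in\Lambda_j$ and
$|t-s|\le|t|$, and the other $q-1$ points of this set are at distance at
least $\delta/2$ from $t$. Thus
\[
g(t^2)\le|t^2-s^2|\le3|t|\,|t-s|\le3K^{q-1}|f_j(t)|.
\]
Together with \eqref{eq:miss}, this yields
\[
\gamma\le g(1)=g\Big(\sum_ky_k^2\Big)\le\sum_kg(y_k^2)
\le6qK^{q+1}\sqrt{\Delta(y)}.
\]
Multiplying by $2/\gamma$ completes the proof.
\end{proof}

\subsection{The probabilistic statement}

From now on $\delta$, $K$ and $\gamma$ are the constants attached to
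$x=(\alpha_{\infty,1},\dots,\alpha_{\infty,q},0,\dots)$, and
\[
M=\max_{2\le r\le q+1}|\kappa_r(W_1)|^{-1}.
\]
Note that $M\ge1$, since $\kappa_2(W_1)=1$. These constants depend only on
the data defining the target, namely its coefficients and the law of $W_1$.

\begin{thm}[{\cite[Theorem 2.4]{AAPS}}, with explicit constants]\label{thm:main}
Under the Assumption, for every $n\ge1$,
\begin{equation}\label{eq:main1}
\Was(F_n,F_\infty)\le qK^{q+3}M\Big(\sqrt{\Delta(F_n)}
+\sum_{r=2}^{q+1}|\kappa_r(F_n)-\kappa_r(F_\infty)|\Big).
\end{equation}
If $\alpha_{\infty,1}^2,\dots,\alpha_{\infty,q}^2$ are rationally
independent, or more generally if $\gamma>0$, then
\begin{equation}\label{eq:main2}
\Was(F_n,F_\infty)\le12qK^{q+1}\gamma^{-1}\sqrt{\Delta(F_n)}.
\end{equation}
\end{thm}

\begin{proof}
Take $y=(\alpha_{n,k})_{k\ge1}$, so that $\Delta(y)=\Delta(F_n)$. For
distinct $k_1,\dots,k_q$, the variable $\sum_jx_jW_{k_j}$ has the law of
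$F_\infty$. The $W_k$ are orthonormal, so its $L^2$ distance to $F_n$ is
$\|y-\sum_jx_je_{k_j}\|_2$. Hence $\Was(F_n,F_\infty)\le d(x,y)$, and
\eqref{eq:main2} follows from \eqref{eq:H2}.

Cumulants are homogeneous, and additive over independent summands, so
\begin{equation}\label{eq:cum}
\kappa_r(F_n)-\kappa_r(F_\infty)=\kappa_r(W_1)\sum_{k\ge1}(y_k^r-x_k^r),
\qquad2\le r\le q+1.
\end{equation}
The passage to an infinite sum is legitimate because the series defining
$F_n$ converges in $L^{2q+2}$. Indeed, by the moment--cumulant formula,
$\E(\sum_{k=a}^by_kW_k)^{2q+2}$ is a fixed polynomial without constant term
in the sums $\sum_{k=a}^by_k^r$, $2\le r\le2q+2$, and these tend to $0$ as
$a,b\to\infty$. By \eqref{eq:cum},
$\varepsilon(y)\le M\sum_{r=2}^{q+1}|\kappa_r(F_n)-\kappa_r(F_\infty)|$, and
\eqref{eq:main1} follows from \eqref{eq:H1}.
\end{proof}

The next remark and example are not needed for the proof. They explain the
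hypotheses on the target.

\begin{rem}
The condition $\gamma>0$ is necessary for a bound of the form
$\Was\le C\sqrt\Delta$. If $\gamma=0$, write $1=\sum_{i\ne j}m_ix_i^2$, and
let $y$ consist of $m_i$ copies of $x_i$ for each $i\ne j$, followed by
zeros. Then $\Delta(y)=0$. On the other hand
$\sum_kf_j(y_k)=0\ne\sum_kf_j(x_k)$, so $\varepsilon(y)>0$. By
\eqref{eq:cum}, the laws of $\sum_ky_kW_k$ and $F_\infty$ differ. This extends
\cite[Example 2.1]{AAPS}.
\end{rem}

\begin{ex}
With $\Delta$ defined by \eqref{eq:Delta}, the requirement of \cite{AAPS}
that the $\alpha_{\infty,j}$ be distinct cannot be dropped. Let $W_k+1$ be
Poisson with mean $1$, so that $\kappa_r(W_1)=1$ for all $r\ge2$. For small
$\theta>0$, consider
\[
F_\infty=\frac{W_1+W_2}{\sqrt2},\qquad
F=\cos\theta\,\frac{W_1+W_2}{\sqrt2}+\sin\theta\,\frac{W_1-W_2}{\sqrt2}.
\]
Here $P$ has a double root at $1/\sqrt2$, so $\sqrt{\Delta(F)}=O(\theta^2)$.
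The variances agree, and $\kappa_3(F)-\kappa_3(F_\infty)=O(\theta^2)$ because
$\kappa_3(F)$ is a smooth even function of $\theta$. However, $F_\infty$ takes
its values in $2^{-1/2}\mathbb Z$, while $F=\sqrt2\sin\theta$ on the event
$\{W_1=1,\,W_2=-1\}$, which has probability $e^{-2}/2$. Therefore
$\Was(F,F_\infty)\ge e^{-1}\sin\theta$ for small $\theta$.
\end{ex}

\subsection{The case of the second Wiener chaos}

An element of the second Wiener chaos with unit variance has the law of
$2^{-1/2}\sum_k\alpha_k(N_k^2-1)$, where the $N_k$ are independent standard
Gaussian variables and $\sum_k\alpha_k^2=1$; see
\cite[Proposition 2.7.13]{NPbook}. For such variables we obtain an explicit
form of \cite[Corollary 2.1]{AAPS}.

\begin{cor}
Let $F_n$ and $F_\infty$ be given by \eqref{eq:F} with
$W_k=(N_k^2-1)/\sqrt2$ and with coefficients as in the Assumption. Then
\[
\Was(F_n,F_\infty)\le q\Big(\frac2\delta\Big)^{q+3}
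\Big(\sqrt{\Delta(F_n)}+\sum_{r=3}^{q+1}|\kappa_r(F_n)-\kappa_r(F_\infty)|\Big).
\]
If $\gamma>0$, then \eqref{eq:main2} holds as well.
\end{cor}

\begin{proof}
We have $\kappa_r(W_1)=2^{r/2-1}(r-1)!\ge1$ for all $r\ge2$, so
Theorem~\ref{thm:main} applies with $M=1$. The term $r=2$ vanishes because
the variances are equal.
\end{proof}

\end{document}
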